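\documentclass[twocolumn,aps,prb]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,bm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent{\bf #1}}
\newcommand{\ex}[1]{\vspace{0.2cm}\noindent{\sl #1}}
\newcommand{\pf}{\vspace{0.1cm}\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\vspace{0.2cm}}

\begin{document}

\title{Sharp Criteria for the Survival of Topological Invariants under Symmetry-Breaking Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stable invariants of spectrally gapped free-fermion insulators survive when a finite symmetry group holds only on average, in any dimension $d$. The answer is governed by an integer attached to the invariant, its depth, and it depends on the correlations of the disorder. A phase distinction survives all independent disorder if and only if its depth is at most $d$. A strong one survives all ergodic disorder if and only if its depth is at most one. If correlations decay faster than the inverse square of the distance and $d\geq 2$, exactly one more family of strong invariants survives, and the exponent two is optimal. The Kane-Mele invariant belongs to this family. Correlations of strictly finite range already matter: three-dimensional class DIII with averaged time reversal retains a $\Z_8$ invariant under independent disorder, but only a $\Z_2$ under finitely dependent disorder.
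\end{abstract}

\maketitle

Impurities usually violate the symmetry that protects a topological phase, although their probability distribution respects it. Such an averaged symmetry can keep the surfaces of weak and strong topological insulators delocalized \cite{RKS,MBM,FK,FHEA}. For the bulk, Song and Prodan \cite{SP} showed that the electric polarization and the magneto-electric response remain quantized under averaged inversion and time-reversal symmetry (TRS), provided the spectral gap stays open. Their argument combines ergodicity with an explicit formula for each response. It left open the Kane-Mele invariant \cite{KM} and the point-group invariants \cite{FGB}.

A general picture has since been proposed on physical grounds. Ma and Wang \cite{MW} describe phases with averaged symmetry by decorating the defects of the disorder with lower-dimensional phases. Ref.~\cite{MZBCW} organizes the decorations in a spectral sequence and finds phases with no clean counterpart, of which Ref.~\cite{CWBS} gives a free-fermion example. Averaged crystalline symmetries of order two are analyzed in Ref.~\cite{CMAB}. Ref.~\cite{ZCDA} computes invariants of many such phases from symmetric approximants and asks whether invariants always exist. In this picture, one classification is expected to hold for all disorder with short-range correlations.

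Here we prove necessary and sufficient conditions for the survival of invariants, keeping the spectral gap hypothesis of Ref.~\cite{SP}. There turn out to be three different classifications, illustrated in Table~\ref{Tab}. For independent disorder we prove the free-fermion version of the domain-wall picture, including weak and point-group invariants. For arbitrary ergodic disorder we find exactly how far the conclusion of Ref.~\cite{SP} extends among strong invariants. It does not reach the Kane-Mele invariant, whatever formula is used for it. Between these lies short-range correlated disorder, where the Kane-Mele invariant survives but the domain-wall classification fails in general. To our knowledge, the last two classifications and the threshold between them have not been proposed before.

\begin{table}[b]
\caption{Strong invariants, modulo those destroyed by some disorder of the given kind. The averaged symmetry is TRS in classes AII and DIII, and chiral symmetry in class AIII ($m\geq2$).}
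\label{Tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Class & $d$ & Clean & Indep. & Short-range & Ergodic\\
\hline
AII & 3 & $\Z_2$ & $\Z_2$ & $\Z_2$ & $\Z_2$\\
AII & 2 & $\Z_2$ & $\Z_2$ & $\Z_2$ & 0\\
AIII & $2m-1$ & $\Z$ & $\Z_{2^m}$ & $\Z_2$ & $\Z_2$\\
DIII & 3 & $\Z$ & $\Z_8$ & $\Z_2$ & $\Z_2$
\end{tabular}
\end{ruledtabular}
\end{table}

Several of our tools originate elsewhere. The decomposition of a Bernoulli shift over finite sets of sites is familiar in $K$-theory \cite{CEKN}. Height functions obstruct finitely dependent colorings and tilings \cite{HSW,CT}, and Lemma 3 is in that spirit. Removing a cocycle by a finite group extension is the device used for gapped boundaries in Refs.~\cite{WWW,Tac}. We apply it to the disorder variables.

The first section sets up the problem and states the main theorem. The second treats independent disorder and the third treats correlated disorder. The fourth section is devoted to the Kane-Mele invariant, and the fifth works out chiral, superconducting and rotational invariants.

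\section{Homogeneous solids with averaged symmetries}

\subsection{Disorder and insulators}

Let a finite group $G$ act linearly on $\Z^d$, $d\geq1$. As in Ref.~\cite{FM}, one homomorphism $G\to\{\pm1\}$ marks the antiunitary elements, a second one $c$ marks those that reverse the energy, and a cocycle fixes the projective multiplication rule. An orbital space is a finite-dimensional Hilbert space $V$ with a projective representation $U_g$ of this type. On $\ell^2(\Z^d)\otimes V$ the symmetries act by $\mathcal S_g|\bm n,v\rangle=|g\bm n,U_gv\rangle$ and the translations by $T_{\bm n}$. This covers the ten symmetry classes and all symmorphic space groups.

We fix a normal subgroup $N\subset G$ that acts trivially on the lattice. Its elements remain exact symmetries, while $Q=G/N$ is required to hold only on average. We give $\R^d$ a $Q$-invariant Euclidean metric.

\head{Definition.} A {\it disorder} is a translation-invariant ergodic probability measure on $B^{\Z^d}$, with $B$ a compact metric space, together with an action of $Q$ on its support $\Omega$ by measure-preserving homeomorphisms. The shifts $\mathfrak t_{\bm n}$ must satisfy $g\mathfrak t_{\bm n}g^{-1}=\mathfrak t_{g\bm n}$.

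\vspace{0.2cm}

This is the compatibility condition of Refs.~\cite{FHEA,SP}. Put $\tau_{\bm n}f=f\circ\mathfrak t_{-\bm n}$, and call $f$ {\it local} if it is a Lipschitz function of finitely many cell variables $\omega_{\bm n}\in B$. The disorder has {\it exponent} $a>0$ if
\begin{equation}\label{Decay}
|\mathrm{Cov}(f,\tau_{\bm n}f')|\leq C_{f,f'}(1+|\bm n|)^{-a}
\end{equation}
for all local $f,f'$. It is {\it short-range} if it has an exponent $a>2$. It is {\it finitely dependent} if the variables in any two sets farther apart than a fixed distance are independent. It is {\it independent} if the measure is a product measure, in which case we take $\Omega=B^{\Z^d}$. Each of these three conditions implies the preceding one.

An {\it insulator} over $\Omega$ is a family of self-adjoint operators $H_\omega$ with a common spectral gap around zero, such that
\begin{equation}
T_{\bm n}H_\omega T_{\bm n}^{-1}=H_{\mathfrak t_{\bm n}\omega},\quad
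\mathcal S_gH_\omega\mathcal S_g^{-1}=c(g)H_{g\omega}.
\end{equation}
It must be a uniform norm limit of finite-range covariant families with matrix elements continuous in $\omega$. In other words, it is a matrix over $C(\Omega)\rtimes\Z^d$. It is {\it clean} if it does not depend on $\omega$.

\head{Definition.} Two insulators with the same orbital space are {\it equivalent over} $\Omega$ if, after the same clean insulator is added to both, they are joined by a norm-continuous path of insulators over $\Omega$. The difference of two clean insulators is {\it destroyed} by $\Omega$ if they are equivalent over $\Omega$. Otherwise it {\it survives}.

\vspace{0.2cm}

The strength of the coupling to the disorder is unrestricted along the path. If some $\omega\in\Omega$ is fixed by $Q$ and by the translations, evaluating the path there shows that every clean distinction survives. This is so for the box distribution used as an example in Ref.~\cite{SP}. The problem is nontrivial when no such configuration exists, for instance when every site carries a magnetic moment $\pm1$.

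\subsection{The $K$-group and its filtration}

The {\it suspension} of the disorder is
\begin{equation}
M=M(\Omega)=(\Omega\times\R^d)/\Z^d,
\end{equation}
where $(\omega,\bm y)\sim(\mathfrak t_{\bm n}\omega,\bm y+\bm n)$ and $Q$ acts diagonally. A function on $M$ is a covariant field $u_\omega(\bm y)$. There is an equivariant projection $\pi:M\to\T^d=\R^d/\Z^d$. We use two standard facts.

\head{(K1)} There is a $Q$-equivariant cohomology theory $h^*$ on compact metrizable $Q$-spaces, continuous under inverse limits and finitely generated on finite complexes, with the following property. A pair of insulators over $\Omega$ with the same orbital space has a difference class in $h^0(M)$, which vanishes exactly when they are equivalent over $\Omega$. Every class arises in this way, and the construction is additive and natural in $\Omega$.

\vspace{0.2cm}

The theory $h^*$ is $G$-equivariant $K$-theory, twisted by the symmetry data and by the Clifford algebra of $\R^d$. Indeed, such pairs are the cycles of the twisted equivariant $K$-group of $C(\Omega)\rtimes\Z^d$ \cite{Thi,Kel,Kub}. The added insulator can be taken clean because a graded projective module is a summand of a graded free one. Kasparov's Dirac element of $\R^d$ is a $\Z^d\rtimes G$-equivariant $KK$-equivalence \cite{Kas}. It stays invertible after tensoring with $C(\Omega)$ and taking the crossed product by $\Z^d$ (see Ref.~\cite{GKT} for this descent with twists). Finally, $C_0(\Omega\times\R^d)\rtimes\Z^d$ is equivariantly Morita equivalent to $C(M)$.

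Thus clean differences form the group $h^0(\T^d)$, and $x$ is destroyed exactly when $\pi^*x=0$. The summand $h^0(\mathrm{pt})\subset h^0(\T^d)$ consists of the {\it strong} classes. For the ten symmetry classes it is the entry of the periodic table. We write
\begin{equation}
A^j=h^j(Q),\qquad L=A^{-2}/\mathrm{torsion},
\end{equation}
where $Q$ is regarded as a free orbit. These are finitely generated $Q$-modules. The group $A^{-p}$ classifies the strong phases in dimension $d-p$ protected by $N$ alone.

\head{(K2)} For a compact metrizable free $Q$-space $X$, the group $h^0(X)$ has a natural decreasing filtration $F^p$. There is a natural Atiyah-Hirzebruch spectral sequence with
\begin{equation}\label{AHSS}
E_2^{p,j}=H^p_Q(X;A^j):=\check H^p(X/Q;A^j),
\end{equation}
with local coefficients, and $F^p/F^{p+1}$ embeds in $E_r^{p,-p}$ for $r>\max(p,1)$. For a finite complex, $F^p$ is the kernel of restriction to the $(p-1)$-skeleton. The general case is the limit over nerves of covers \cite{Seg}. If $X$ has covering dimension at most $m$, then $F^{m+1}=0$ and the spectral sequence converges to $h^*(X)$.

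\vspace{0.2cm}

If the action on $X$ is not free, we first pull back to $X\times EQ$, so that $H_Q^*$ is Borel cohomology. Only finitely many degrees ever matter. Hence $EQ$ may be read as the $(k+1)$-fold join $E_k(Q)=Q*\cdots*Q$ with $k$ large. This is a free complex of dimension $k$, and it is $(k-1)$-connected.

\head{Definition.} The {\it depth} of $x\in h^0(X)$ is the largest $p\leq\infty$ with $x\in F^p$. A {\it leading term} of $x\in F^p$ in degree $p$ is an element of $H^p_Q(X;A^{-p})$ representing $x$ modulo $F^{p+1}$. A strong class of depth two is {\it integral} if none of its leading terms in $H^2(Q;A^{-2})$ maps to zero in $H^2(Q;L)$.

\vspace{0.2cm}

For $X=\T^d$, the depth is the least dimension of a finite free $Q$-complex, mapped equivariantly to $X$, on which $x$ is nonzero. It is a property of the clean problem. In the language of Ref.~\cite{MW}, it is the codimension of the decorated defects. A strong class has the same depth over a point as over $\T^d$, because the origin is fixed. Leading terms are unique in degrees 0 and 1. In degree 2 they are unique modulo $d_2H^0_Q(X;A^{-1})$.

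\subsection{Main result}

\head{Theorem 1.} Let $x\in h^0(\T^d)$.

(i) $x$ survives every independent disorder if and only if its depth is at most $d$.

(ii) Let $x$ be strong and $d\geq2$. Then $x$ survives every short-range disorder if and only if it has depth at most one or is integral of depth two. Otherwise it is destroyed by a finitely dependent disorder with $B$ finite.

(iii) Let $x$ be strong. Then $x$ survives every disorder if and only if its depth is at most one. Otherwise it is destroyed by a disorder of exponent $2$.

\section{Independent disorder}

\subsection{Cohomology of the suspension}

\head{Lemma 1.} Let $\Omega=B^{\Z^d}$ and let $A$ be a $Q$-module. Then $\pi^*:H^p_Q(\T^d;A)\to H^p_Q(M;A)$ is bijective for $p<d$ and injective for $p=d$.

\pf First ignore $Q$. Fix $b_0\in B$. For finite $\Lambda\subset\Z^d$, let $\rho_\Lambda:\Omega\to\Omega$ reset all variables outside $\Lambda$ to $b_0$. Then $\rho_\Lambda\rho_{\Lambda'}=\rho_{\Lambda\cap\Lambda'}$, so the operators
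\begin{equation}
P_\Lambda=\sum_{\Lambda'\subset\Lambda}(-1)^{|\Lambda\setminus\Lambda'|}\rho^*_{\Lambda'}
\end{equation}
are orthogonal idempotents on $\check H^q(\Omega;A)$, with $\sum_{\Lambda'\subset\Lambda}P_{\Lambda'}=\rho_\Lambda^*$. By continuity of \v Cech cohomology, each class is fixed by some $\rho^*_\Lambda$. Hence $\check H^q(\Omega;A)$ is the direct sum of the ranges of the $P_\Lambda$.

The range of $P_\emptyset$ is the cohomology of a point. Translations permute the nonempty finite sets freely, so the other summands form an induced module $\Z[\Z^d]\otimes D^q$ for some abelian group $D^q$. For such a module,
\begin{equation}
H^p(\Z^d;\Z[\Z^d]\otimes D^q)=H_c^p(\R^d;D^q)=0\quad(p\neq d).
\end{equation}
The spectral sequence $H^p(\Z^d;\check H^q(\Omega;A))\Rightarrow\check H^{p+q}(M;A)$ now shows that $\pi^*$ is bijective below degree $d$. It is injective in all degrees, since the constant configuration gives a section of $\pi$.

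Equivalently, the relative cohomology of the mapping cylinder of $\pi$ vanishes through degree $d$. The spectral sequence $H^i(Q;H^j)\Rightarrow H^{i+j}_Q$ gives the same vanishing equivariantly. Note that $b_0$ need not be symmetric.\done

\head{Lemma 2.} Suppose a map of the spectral sequences (\ref{AHSS}) is bijective on $E_2^{p,*}$ for $p<d$ and injective for $p=d$. Then on $E_r^{p,*}$ it is injective for $p\leq d$ and surjective for $p\leq d-r+1$.

\pf We use induction on $r$ and call the map $f$. Let $\xi$ be a $d_r$-cycle of degree $p\leq d$ with $f\xi=d_r\zeta$. Since $\zeta$ has degree $p-r$, we can write $\zeta=f\zeta'$. Injectivity gives $\xi=d_r\zeta'$. Next let $\zeta$ be a $d_r$-cycle of degree $p\leq d-r$ in the target, and write $\zeta=f\zeta'$. Then $fd_r\zeta'=0$ in degree $p+r\leq d$, so $\zeta'$ is a cycle.\done

\subsection{Proof of Theorem 1(i)}

If $x$ has depth $p\leq d$, it defines a nonzero element of $E_r^{p,-p}$ for large $r$. By Lemmas 1 and 2, its image in the spectral sequence of $M$ is nonzero. Hence $\pi^*x\neq0$. The converse uses the following disorder.

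\ex{Example 1: Independent disorder with a free action.} To each face $e$, of every dimension, of the Voronoi tessellation of $\Z^d$, attach an independent uniform variable $q_e\in Q$. Each unit cell contains finitely many variables. Let $(gq)_{ge}=gq_e$ and call the result $\Omega_Q$.

A point $\bm y$ lies in a simplex of the barycentric subdivision, given by faces $e_0\subset\dots\subset e_d$, and has barycentric coordinates $s_i$ there. The formula
\begin{equation}\label{Join}
(q,\bm y)\mapsto\sum_{i=0}^ds_iq_{e_i}\in E_d(Q),
\end{equation}
with $q_{e_i}$ placed in the $i$-th factor of the join, defines a continuous equivariant map $M(\Omega_Q)\to E_d(Q)$.

\vspace{0.2cm}

In particular, $Q$ acts freely on $M(\Omega_Q)$. This space has dimension $d$, because $\Omega_Q$ is totally disconnected. If $x$ has depth greater than $d$, then $\pi^*x\in F^{d+1}=0$. This proves (i).

\subsection{Phases without a clean counterpart}

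The same lemmas classify the disordered phases themselves. Let $Y_p$ be the $p$-skeleton of $Y=\T^d\times EQ$. Call an insulator {\it on-site} if it has no matrix elements between different cells.

\head{Theorem 2.} Let the disorder be independent, with $B$ finite and $Q$ acting freely on $M$. Then $F^d\subset h^0(M)$ is the group of differences of on-site insulators, and
\begin{equation}\label{Class}
h^0(M)/F^d\cong\mathrm{im}\big[h^0(Y_d)\to h^0(Y_{d-1})\big].
\end{equation}

\pf Let $M'\subset M$ lie over the boundaries of the Voronoi cells, so that $M\setminus M'\cong\Omega\times\R^d$. By Bott periodicity, $h^0(M,M')$ is the twisted equivariant $K$-group of $C(\Omega)$, whose cycles are pairs of on-site insulators. The Dirac element restricts on an open cell to the inverse Bott element. Therefore the map $h^0(M,M')\to h^0(M)$ corresponds to the inclusion $C(\Omega)\subset C(\Omega)\rtimes\Z^d$.

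Its image contains $F^d$, because $\dim M'<d$. Conversely, $Q$ acts freely on the totally disconnected space $\Omega$, so $\Omega=Q\times\Omega_0$ for a clopen set $\Omega_0$. The relative cohomology is the compactly supported cohomology of $\Omega_0\times\R^d$, which is concentrated in degree $d$. Hence the image lies in $F^d$.

The projection $\pi$ and a classifying map give a map $M\to Y$. Since $\dim M=d$, it deforms equivariantly to a map $f:M\to Y_d$. Lemma 2 applies to both $M\to Y$ and $Y_d\to Y$. We claim that $f^*$ is bijective on $E_r^{p,*}$ for $p<d$ and all $r$. This holds for $r=2$.

Assume the claim for $r$. The $d_r$-boundaries in degrees below $d$ then correspond. So do the cycles of degree $p$ if $p+r<d$, and if $p+r>d$ everything is a cycle. If $p+r=d$, an element comes from $Y$ by Lemma 2. By injectivity in degree $d$, it is a cycle on $Y_d$, or on $M$, exactly when it is one on $Y$. The claim follows. Thus $h^0(M)/F^d\cong h^0(Y_d)/F^d$, which is Eq.~(\ref{Class}).\done

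The right side of Eq.~(\ref{Class}) is a finitely generated group that does not depend on the disorder. For these gapped ensembles it is a complete invariant modulo on-site insulators, which answers the question of Ref.~\cite{ZCDA} in this setting.

\section{Correlated disorder}

\subsection{Self-averaging of a phase field}

Let $u:M\to\R/\Z$ be continuous. Since $\R^d$ is simply connected, each field $u_\omega$ has a continuous real lift $\tilde u_\omega$, unique up to an integer.

\head{Lemma 3.} Let $d\geq2$ and let the disorder be short-range. Then the mean phase
\begin{equation}\label{Mean}
\mu(u)=\lim_{R\to\infty}\frac1{(2R+1)^d}\sum_{|\bm n|_\infty\leq R}\tilde u_\omega(\bm n)\quad\mathrm{mod}\ 1
\end{equation}
exists almost surely and is non-random. The map $\mu:C(M;\R/\Z)\to\R/\Z$ is additive and $Q$-invariant, and it is the identity on constants.

\pf Put $u_0(\omega)=u_\omega(0)$, $\nabla_i=\tau_{\bm e_i}-1$ and $\beta_i(\omega)=\tilde u_\omega(\bm e_i)-\tilde u_\omega(0)$. The $\beta_i$ are real and continuous, and
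\begin{equation}\label{Curl}
\nabla_i\beta_j=\nabla_j\beta_i,\qquad\beta_i=\nabla_iu_0\ \ \mathrm{mod}\ 1.
\end{equation}
The main step is to find a real $b\in L^2(\Omega)$ of mean zero with
\begin{equation}\label{Cob}
\alpha_i:=\beta_i-\E\beta_i=\nabla_ib.
\end{equation}

We first reduce to local $\beta_i$. Local functions are dense in $C(\Omega)$, so there is a small real continuous $b'$ such that $u_0+b'$ is local as a map into the circle. Replace $u_0$ by $u_0+b'$ and $\beta_i$ by $\beta_i+\nabla_ib'$. This preserves Eq.~(\ref{Curl}) and does not affect the solvability of Eq.~(\ref{Cob}). Now $\beta_i$ is local modulo 1. By uniform continuity, its values differ by less than $\frac12$ at two configurations that are close enough on a large enough box. Their difference is then determined by the difference modulo 1. Hence $\beta_i$ is itself local.

Let $\Delta=\sum_i\nabla_i^*\nabla_i$ and $C_i(\bm n)=\langle\alpha_i,\tau_{\bm n}\alpha_i\rangle$. We claim that
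\begin{equation}\label{Finite}
\sup_{\lambda>0}\langle\alpha_i,(\Delta+\lambda)^{-1}\alpha_i\rangle<\infty.
\end{equation}
For $d\geq3$, the lattice Green function bounds the left side by a multiple of $\sum_{\bm n}(1+|\bm n|)^{2-d}|C_i(\bm n)|$. This sum converges because $a>2$.

For $d=2$, the spectral measure of $\alpha_i$ has a density $S_i(\bm k)$, the Fourier transform of $C_i$. It is H\"older continuous with some exponent $\delta>0$, again because $a>2$. Equation (\ref{Curl}) gives
\begin{equation}
|e^{ik_2}-1|^2S_1(\bm k)=|e^{ik_1}-1|^2S_2(\bm k).
\end{equation}
Setting $k_1=0$ and letting $k_2\to0$ yields $S_1(0)=0$, and likewise $S_2(0)=0$. Thus $S_i(\bm k)=O(|\bm k|^\delta)$, and $S_i(\bm k)/|\bm k|^2$ is integrable. This proves Eq.~(\ref{Finite}).

By the joint spectral theorem, $b=\Delta^{-1}\sum_i\nabla_i^*\alpha_i$ belongs to $L^2$, with $\|b\|\leq\sum_i\|\Delta^{-1/2}\alpha_i\|$. Equation (\ref{Curl}) gives
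\begin{equation}
\nabla_jb=\Delta^{-1}\sum_i\nabla_i^*\nabla_i\alpha_j=\alpha_j.
\end{equation}

We return to the original $u$. Equation (\ref{Cob}) says that, almost surely,
\begin{equation}\label{Lift}
\tilde u_\omega(\bm n)=\tilde u_\omega(0)+\bm n\cdot\E\bm\beta+(\tau_{\bm n}b-b)(\omega).
\end{equation}
By the ergodic theorem, the limit (\ref{Mean}) equals $u_0-b$. The function $e^{2\pi i(u_0-b)}$ is an eigenfunction of all translations. Equation (\ref{Decay}) implies mixing, so this function is constant. If $u$ is replaced by $u\circ g$, Eq.~(\ref{Lift}) holds with $u_0\circ g$ and $b\circ g$, and the constant is unchanged. The other properties are clear from Eq.~(\ref{Mean}).\done

\subsection{Quantization}

We now prove survival in Theorem 1(ii) and (iii). For any disorder $M$ is connected. Indeed, a clopen subset of $M$ comes from an invariant clopen subset of $\Omega$, which is trivial by ergodicity and full support. Hence $H^0_Q(M;A)=H^0(Q;A)$, and the exact sequence of low-degree terms shows that $H^1(Q;A)\to H^1_Q(M;A)$ is injective. The leading term of a strong class of depth 0 or 1 therefore stays nonzero on $M$, and the class survives.

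For depth two, put $T_L=L\otimes\R/\Z$. For every compact metrizable $Q$-space $X$ there is a natural exact sequence
\begin{equation}\label{H2}
0\to H^1\big(Q;C(X;T_L)\big)\to H^2_Q(X;L)\to\check H^2(X;L).
\end{equation}
To see this, note that the sheaf of continuous $L\otimes\R$-valued functions has no higher equivariant cohomology, since it is fine and $Q$ is finite. So $H^2_Q(X;L)$ is the first equivariant cohomology of the sheaf of continuous $T_L$-valued functions. Equation (\ref{H2}) is the low-degree sequence for that sheaf \cite{Gro}. For a point it reads $H^1(Q;T_L)\cong H^2(Q;L)$.

For short-range disorder, $\mathrm{id}_L\otimes\mu$ is an equivariant left inverse of the inclusion of constants $T_L\to C(M;T_L)$. Consequently
\begin{equation}\label{Inj}
H^2(Q;L)\to H^2_Q(M;L)\quad\mbox{is injective.}
\end{equation}
Suppose a strong class of depth two, with leading term $\xi$, is destroyed. The pullback of $\xi$ then equals $d_2\zeta$ for some $\zeta\in H^0_Q(M;A^{-1})=H^0(Q;A^{-1})$. So $\xi-d_2\zeta$ is a leading term that pulls back to zero. By Eq.~(\ref{Inj}) it vanishes in $H^2(Q;L)$, and the class is not integral.

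\subsection{Finite extensions}

It remains to destroy all other strong classes. The idea is to generate the disorder from hidden variables with a larger symmetry group. By a {\it finite extension} of a group $\Pi$ we mean a surjection $\Pi'\to\Pi$ with finite kernel. If $\Pi$ contains $\Z^\ell$ with finite index, so does $\Pi'$.

Suppose that such a group $\Pi$ surjects onto $Q$. A strong class pulls back to the corresponding $Q$-cover of each finite skeleton of $B\Pi$. This defines its depth {\it over} $\Pi$, with leading terms in $H^p(\Pi;A^{-p})$.

\head{Lemma 4.} Let $x$ be strong of depth at least two. Suppose that over $\Pi$ it has a leading term in degree two that vanishes in $H^2(\Pi;L)$. Then for every $m$ there is a finite extension of $\Pi$ over which $x$ has depth greater than $m$.

\pf {\it Step 1.} If $A$ is a finite $\Pi$-module and $p\geq2$, every $\xi\in H^p(\Pi;A)$ vanishes on some finite extension.

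For $p=2$, take the extension by $A$ that $\xi$ defines. For $p>2$, choose $\Gamma\cong\Z^\ell$ of finite index acting trivially on $A$, and let $\Gamma'=|A|\,\Gamma$. Restriction from $\Gamma$ to $\Gamma'$ is multiplication by $|A|^p$ on $\mathrm{Hom}(\wedge^p\Z^\ell,A)$, so it is zero. By Shapiro's lemma, $\xi$ vanishes in $H^p(\Pi;A')$, where $A'\supset A$ is the finite module coinduced from $\Gamma'$. Thus $\xi$ is the image under the connecting map of a class in $H^{p-1}(\Pi;A'/A)$. Induction on $p$ completes the step.

{\it Step 2.} If $A$ is finitely generated and $p\geq3$, every torsion class $\xi\in H^p(\Pi;A)$ vanishes on some finite extension.

Put $\bar A=A/\mathrm{torsion}$. The image of $\xi$ in $H^p(\Pi;\bar A)$ is the Bockstein of a class in $H^{p-1}(\Pi;\bar A/n\bar A)$ for some $n$, and Step 1 removes that class. After this extension, $\xi$ comes from the finite torsion subgroup of $A$, and Step 1 applies again.

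{\it Step 3.} Every leading term of $x$ over any of these groups is torsion.

Choose $\Gamma\cong\Z^\ell$ of finite index in the kernel of the map to $Q$. The $Q$-cover of $B\Gamma$ is $\T^\ell\times Q$, and $x$ vanishes there because its depth is positive. A torus is stably a wedge of spheres, so the spectral sequence of $\T^\ell\times Q$ has no differentials. The leading term therefore restricts to zero on $\Gamma$. By the transfer, it is annihilated by the index of $\Gamma$.

By hypothesis, the leading term in degree two comes from the torsion subgroup of $A^{-2}$, and Step 1 removes it. Steps 2 and 3 then remove the leading terms in degrees $3,\dots,m$, one after another.\done

\subsection{A phase field without a mean}

Lemma 3 fails at exponent 2, as the next construction shows.

\head{Lemma 5.} Let a finite group $Q'$ act on $\Z^d$ through $Q$, and act affinely on a torus $J=W/\Gamma$, where $W=\Gamma\otimes\R$. There is a disorder $\Omega_J$ for the group $Q'$ with an equivariant map $M(\Omega_J)\to J$. Its product with any independent disorder has exponent 2.

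\pf Take a Poisson process $\{(\bm y_i,s_i)\}$ on $\R^d\times(0,1]$ with intensity $s^{-d-2}d\bm y\,ds$. The field $\sup_i(s_i-|\bm y-\bm y_i|)_+$ is 1-Lipschitz, and its law is invariant under Euclidean motions. Its restrictions to sets more than 2 apart are independent. Its value at a point has distribution function
\begin{align}
F(s)&=\exp\Big(-v_d\int_s^1(t-s)^dt^{-d-2}dt\Big)\nonumber\\
&=\exp\Big(-\frac{v_d(1-s)^{d+1}}{(d+1)s}\Big),
\end{align}
where $v_d$ is the volume of the unit ball. The function $F$ is Lipschitz on $[0,1]$ and $F(0)=0$. Composing the field with $F$ therefore gives a Lipschitz field whose values are uniform on $[0,1]$.

Take independent copies $\psi^{g,k}$ of this last field and a basis $w_k$ of $\Gamma$. Set
\begin{equation}
\psi=\sum_{g\in Q'}\sum_k\psi^{g,k}\,gw_k,
\end{equation}
using the linear part of the action. The $W$-valued field $\psi$ is uniformly bounded and Lipschitz. Its law is invariant under the linear action, and $\psi(\bm y)$ is uniform modulo $\Gamma$.

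Let $\psi_0,\psi_1,\dots$ be independent copies of $\psi$, and let $\theta$ be independent of them and uniform modulo $\Gamma$. Define
\begin{equation}\label{Rough}
\varphi(\bm n)=\theta+\sum_{j\geq0}\big[\psi_j(2^{-j}\bm n)-\psi_j(0)\big].
\end{equation}
The series converges, and the increments $\varphi(\bm n+\bm e_i)-\varphi(\bm n)$ are uniformly bounded. The cell variable at $\bm n$ consists of these $d$ increments and $\varphi(\bm n)$ modulo $\Gamma$. Together, the cell variables determine $\varphi$ up to one global element of $\Gamma$.

Their law is invariant under translations and under $\varphi\mapsto g\circ\varphi\circ g^{-1}$. Indeed, the law of the increments is invariant, and the value at any site is uniform modulo $\Gamma$ and independent of them. Let $\Omega_J$ be the support. Choose a continuous, compactly supported, $Q$-invariant function $\chi$ whose lattice translates sum to one. The required map is $\sum_{\bm n}\chi(\bm y-\bm n)\varphi(\bm n)$ modulo $\Gamma$.

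To estimate correlations, let $f$ and $f'$ be local and determined by the fields in a box $\Lambda$ around the origin. For large $|\bm n|$, take the largest $j$ with $2^{j+1}<\mathrm{dist}(\Lambda,\Lambda+\bm n)$. Let $\mathcal F$ be generated by the $\psi_i$ with $i>j$ and by $\theta-\sum_{i\leq j}\psi_i(0)$ modulo $\Gamma$. This $\sigma$-algebra is independent of $\psi_0,\dots,\psi_j$. Hence $f$ and $\tau_{\bm n}f'$ are conditionally independent given $\mathcal F$.

For $\bm m\in\Lambda+\bm n$, the Lipschitz bounds give
\begin{equation}
\varphi(\bm m)=\sum_{i<j}\psi_i(2^{-i}\bm m)+\zeta+O(2^{-j}),
\end{equation}
uniformly in the realization. Modulo $\Gamma$, the constant $\zeta$ is $\psi_j(2^{-j}\bm n)$ plus an $\mathcal F$-measurable term. It is thus uniform, and independent of $\mathcal F$ and $\psi_0,\dots,\psi_{j-1}$ jointly. Extend $f'$ to a Lipschitz function of unconstrained cell variables. Then $\E(\tau_{\bm n}f'|\mathcal F)$ lies within $O(2^{-j})$ of a deterministic number. The same holds for $\E(f|\mathcal F)$. Therefore
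\begin{equation}
\mathrm{Cov}(f,\tau_{\bm n}f')=O(4^{-j})=O(|\bm n|^{-2}).
\end{equation}
Additional independent cell variables do not change the argument. The estimate also gives mixing, hence ergodicity.\done

\subsection{Completion of the proof of Theorem 1}

Let $x$ be strong of depth at least two, and let $\xi$ be a leading term in degree two. If $x$ is not integral of depth two, we can choose $\xi$ to vanish in $H^2(Q;L)$, and we take $\Pi=Q$ and $\ell=0$. Otherwise, let $\Pi$ be the extension of $Q$ by $L$ defined by the image of $\xi$, and let $\ell$ be the rank of $L$. In both cases $\xi$ vanishes in $H^2(\Pi;L)$. Lemma 4 provides a finite extension $\Pi'$ over which $x$ has depth greater than $d+\ell$.

Choose a normal subgroup $\Gamma\cong\Z^\ell$ of finite index in $\Pi'$ that maps trivially to $Q$. Put $Q'=\Pi'/\Gamma$ and $N'=\ker(Q'\to Q)$. Since $H^2(Q';W)=0$ for $W=\Gamma\otimes\R$, the translation action of $\Gamma$ on $W$ extends to an affine action of $\Pi'$. So $Q'$ acts affinely on $J=W/\Gamma$, and $(J\times EQ')/Q'$ is a model of $B\Pi'$. It follows that $x$ vanishes on the free $Q$-complex
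\begin{equation}
X=\big(J\times E_d(Q')\big)/N',
\end{equation}
whose dimension is $d+\ell$.

Now consider
\begin{equation}\label{Hidden}
\Omega=(\Omega_J\times\Omega_{Q'})/N',
\end{equation}
with $\Omega_{Q'}$ as in Example 1. The group $Q$ acts on $\Omega$ and preserves the measure. Lemma 5 and Eq.~(\ref{Join}) give an equivariant map $M(\Omega)\to X$. Hence $x$ vanishes on $M(\Omega)$.

Finally, we must present $\Omega$ by cell variables. The group $N'$ acts on $\Omega_J\times\Omega_{Q'}$ cell by cell, and its action on the values $\omega_{\bm n}$ is free and isometric. Take as new variable at $\bm n$ the $N'$-orbit of
\begin{equation}
(\omega_{\bm n},\omega_{\bm n+\bm e_1},\dots,\omega_{\bm n+\bm e_d}).
\end{equation}
If two configurations have the same new variables, each such tuple of one is obtained from that of the other by an element of $N'$. Freeness forces these elements to agree at neighboring cells. So the new variables determine the configuration modulo $N'$. They are Lipschitz functions of finitely many old variables, and $\Omega$ has exponent 2. If $\ell=0$, then $\Omega_J$ is a point, and $\Omega$ is finitely dependent with finitely many values per cell. This proves Theorem 1.

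\section{Kane-Mele invariant of TRS insulators}

Let $G=Q=\{1,\Theta\}$, with $\Theta$ antiunitary and represented with square $-1$. Then $h^j(X)=KR^{j+d-4}(X)$, and $E_k(Q)$ is the sphere $S^k$ with the antipodal action. A strong class has depth greater than $k$ exactly when it vanishes on $S^k$.

Atiyah \cite{Ati} showed that the kernel of $KR^*(\mathrm{pt})\to KR^*(S^k)$ consists of the multiples of $\eta^{k+1}$. Here $\eta$ generates $KO^{-1}(\mathrm{pt})$, with $\eta^2\neq0$ and $\eta^3=0$. For $d=3$ the strong class is $\eta$, which has depth one. It survives every disorder, in agreement with the magneto-electric result of Ref.~\cite{SP}.

For $d=2$ the Kane-Mele class is $\eta^2$, which has depth two. Here $A^{-1}=0$ and $A^{-2}=L=\Z$. The leading term is thus unique and nonzero in $H^2(Q;L)$. This forces $Q$ to act trivially on $L$, and the class is integral.

\head{Theorem 3.} Let $d=2$, with averaged TRS.

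(a) A given disorder destroys the Kane-Mele class if and only if there is a continuous $u:M\to\R/\Z$ with $u\circ\Theta=u+\frac12$. This never happens for short-range disorder, and it happens for some disorder of exponent 2.

(b) For short-range disorder, the Kane-Mele invariant extends to an additive, non-random $\Z_2$ invariant $\nu$. It is defined for all pairs of disordered insulators that become equivalent when TRS is ignored, and it depends only on their difference class.

\pf Under $H^2(Q;\Z)\cong H^1(Q;\R/\Z)$, the leading term is the cocycle $\Theta\mapsto\frac12$. If the class is destroyed, this term vanishes on $M$, because $A^{-1}=0$. By Eq.~(\ref{H2}), $\frac12=u\circ\Theta-u$ for some $u$. Conversely, such a $u$ is an equivariant map to $S^1$, where $\eta^2$ vanishes. The last sentence of (a) follows from Theorem 1.

For (b), the difference class $z\in h^0(M)$ vanishes on $M\times Q$. Hence it has positive depth, and since $A^{-1}=0$ its depth is at least two. Its leading term in $H^2_Q(M;\Z)$ is unique and additive in $z$. By naturality, this term vanishes in $H^2_Q(M\times Q;\Z)=\check H^2(M;\Z)$. By Eq.~(\ref{H2}) it is represented by a field $u_z\in C(M;\R/\Z)$ with $u_z+u_z\circ\Theta=0$, unique up to fields of the form $v\circ\Theta-v$. Lemma 3 gives $2\mu(u_z)=0$ and $\mu(v\circ\Theta-v)=0$. Therefore
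\begin{equation}\label{Nu}
\nu(z)=\mu(u_z)\in\{0,\tfrac12\}
\end{equation}
is well defined. For the Kane-Mele class, $u_z$ is the constant $\frac12$.\done

Like the responses in Ref.~\cite{SP}, the invariant (\ref{Nu}) is a spatial average in a single sample, measured against a reference insulator. Physically, the field $u$ in (a) is the angle of a vortex-free planar magnetization.

The spectral gap cannot be weakened to a mobility gap. This was anticipated in Ref.~\cite{MZBCW}, and it follows from Theorem 2. Take independent moments $\omega_{\bm n}=\pm1$, reversed by $\Theta$. Let $H_0$ and $H_1$ be trivial and Kane-Mele insulators of equal filling. Their difference lies in $F^2=F^d$, so $H_0\oplus H_b$ is equivalent to $H_1\oplus H_a$ for some on-site insulators $H_a,H_b$. Deform $H_a$ and $H_b$ linearly to the identity. This completes a path between the two stabilized clean phases, with averaged TRS throughout. Wherever the gap closes, the states at the Fermi level belong to a decoupled on-site summand.

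\section{Further invariants}

\ex{Example 2: Averaged chiral symmetry.} Let $d=2m-1\geq3$ and let $G=Q=\Z_2$ be generated by the chiral symmetry. Then $h^0(\mathrm{pt})=\Z$ is the winding number. The sphere $S^{2k-1}$ is the unit sphere in $k$ copies of the complex sign representation $\sigma$. By the Thom isomorphism, the classes that vanish on it are the multiples of the Euler class $(1-\sigma)^k$. Tensoring with $\sigma$ reverses the chiral operator and hence the winding number. So these classes form the subgroup $2^k\Z$.

Taking $k=m$ gives $\Z_{2^m}$ for independent disorder. Taking $k=1$ shows that exactly the even windings have depth at least two. None is integral, because $A^{-2}=0$ in odd dimension. Only the parity survives all finitely dependent disorder.

For $d=3$, our $\Z_4$ agrees with Ref.~\cite{MW}. However, their phase with winding two becomes trivial in a suitable ensemble with correlations of finite range. The argument of Ref.~\cite{MW} applies the symmetry to the disorder inside a bounded region, and assumes that the result again belongs to the ensemble. The ensembles (\ref{Hidden}) obey local constraints, and they show that decay of correlations cannot replace this assumption.

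\ex{Example 3: Class DIII in $d=3$.} Keep particle-hole symmetry exact and average TRS. In a Majorana basis, strong classes are given by Dirac Hamiltonians $i(\sum_j\gamma_j\partial_j+m)$, with time reversal represented by a real matrix $U$ times complex conjugation. The five real matrices $\gamma_j,m,U$ anticommute, with $\gamma_j^2=1$ and $m^2=U^2=-1$. The product $Z=Um\gamma_1\gamma_2\gamma_3$ commutes with all five and satisfies $Z^2=1$. The winding number is $\frac14\mathrm{tr}\,Z$, up to a sign convention.

The classes that vanish on $S^{k-1}$ are those coming from the $k$-ball relative to its boundary. By the Clifford-module form of Bott periodicity \cite{ABS,Kar}, they are given by Dirac Hamiltonians with $k$ additional masses that are odd under TRS. These are real matrices of square $-1$ that anticommute with one another, with $m$ and with the $\gamma_j$. They commute with $U$, or equivalently with $Z$. The same count of masses occurs in the study of interactions \cite{MFM}.

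The eigenspaces of $Z$ are then arbitrary modules of the Clifford algebra with three generators of square $1$ and $k+1$ of square $-1$. For $k=1,2,3,4$ this algebra is
\begin{equation}
M_4(\R)\oplus M_4(\R),\quad M_8(\R),\quad M_8(\mathbb C),\quad M_8(\mathbb H).
\end{equation}
The irreducible modules have real dimensions $4,8,16,32$. So the kernel on $S^{k-1}$ is $2^{k-1}\Z$ for $k\leq4$. Windings $1,2,4$ have depths $1,2,3$, and independent disorder leaves $\Z_8$. Since $A^{-2}=\Z_2$, generated by the Majorana chain, we have $L=0$. Every even winding is therefore destroyed by some finitely dependent disorder.

\ex{Example 4: Averaged rotations.} Let $d=2$ and $G=Q=C_n$, with $n=2,3,4,6$. Then $h^*$ is ordinary equivariant complex $K$-theory. The clean groups, which contain the rotation eigenvalue data of Ref.~\cite{FGB}, are $\Z^6,\Z^8,\Z^9,\Z^{10}$ \cite{LS}. On a two-dimensional complex, a $K$-class vanishes exactly when its rank and first Chern class do. Moreover, $H^2_Q(\T^2;\Z)$ injects into the cohomology of the 2-skeleton, and each of its elements is the Chern class of an equivariant line bundle. By Theorem 1(i), independent disorder leaves
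\begin{equation}
\Z\oplus H^2(\Z^2\rtimes C_n;\Z)\cong\Z^2\oplus(\Z^2\rtimes C_n)^{\mathrm{ab}}.
\end{equation}
The finite summand is $\Z_2^3$, $\Z_3^2$, $\Z_2\oplus\Z_4$ or $\Z_6$, respectively. These groups match the Chern number, filling, discrete shift and polarization of Ref.~\cite{MB}.

\section{Conclusions}

Whether an invariant survives an averaged symmetry depends on the correlations of the disorder. Among strong invariants, ergodicity alone protects exactly those of depth at most one, and this is the full range of the principle found in Ref.~\cite{SP}. For $d\geq2$, correlations that decay faster than the inverse square of the distance also protect the integral invariants of depth two, because phase fields then have a non-random mean. Independence protects all invariants of depth at most $d$. These criteria settle the Kane-Mele case and, for independent disorder, the point-group case.

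Our statements concern non-interacting systems with a spectral gap, up to stable equivalence. For correlated disorder we have classified only the strong invariants. The field $u_z$ in Eq.~(\ref{Nu}) is obtained from cohomology, and we have not expressed it by a closed formula in the Fermi projection. Such a formula would make $\nu$ accessible to numerical computation.

\begin{thebibliography}{99}
\bibitem{RKS} Z. Ringel, Y. E. Kraus and A. Stern, Phys. Rev. B {\bf 86}, 045102 (2012).
\bibitem{MBM} R. S. K. Mong, J. H. Bardarson and J. E. Moore, Phys. Rev. Lett. {\bf 108}, 076804 (2012).
\bibitem{FK} L. Fu and C. L. Kane, Phys. Rev. Lett. {\bf 109}, 246605 (2012).
\bibitem{FHEA} I. C. Fulga, B. van Heck, J. M. Edge and A. R. Akhmerov, Phys. Rev. B {\bf 89}, 155424 (2014).
\bibitem{SP} J. Song and E. Prodan, arXiv:1507.02605.
\bibitem{KM} C. L. Kane and E. J. Mele, Phys. Rev. Lett. {\bf 95}, 146802 (2005).
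\bibitem{FGB} C. Fang, M. J. Gilbert and B. A. Bernevig, Phys. Rev. B {\bf 86}, 115112 (2012).
\bibitem{MW} R. Ma and C. Wang, Phys. Rev. X {\bf 13}, 031016 (2023).
\bibitem{MZBCW} R. Ma, J.-H. Zhang, Z. Bi, M. Cheng and C. Wang, arXiv:2305.16399.
\bibitem{CWBS} X. Chen, F.-J. Wang, Z. Bi and Z.-D. Song, Phys. Rev. Lett. {\bf 134}, 226601 (2025).
\bibitem{CMAB} A. Y. Chaou, M. Moreno-Gonzalez, A. Altland and P. W. Brouwer, Phys. Rev. B {\bf 112}, 035167 (2025).
\bibitem{ZCDA} R. J. Zijderveld, A. Y. Chaou, I. Araya Day and A. R. Akhmerov, arXiv:2601.00784.
\bibitem{CEKN} S. Chakraborty, S. Echterhoff, J. Kranz and S. Nishikawa, arXiv:2210.09209.
\bibitem{HSW} A. E. Holroyd, O. Schramm and D. B. Wilson, Ann. Probab. {\bf 45}, 2867 (2017).
\bibitem{CT} N. Chandgotia and A. Thorat, arXiv:2605.02226.
\bibitem{WWW} J. Wang, X.-G. Wen and E. Witten, Phys. Rev. X {\bf 8}, 031048 (2018).
\bibitem{Tac} Y. Tachikawa, SciPost Phys. {\bf 8}, 015 (2020).
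\bibitem{FM} D. S. Freed and G. W. Moore, Ann. Henri Poincar\'e {\bf 14}, 1927 (2013).
\bibitem{Thi} G. C. Thiang, Ann. Henri Poincar\'e {\bf 17}, 757 (2016).
\bibitem{Kel} J. Kellendonk, arXiv:1509.06271.
\bibitem{Kub} Y. Kubota, Int. J. Math. {\bf 27}, 1650058 (2016).
\bibitem{Kas} G. G. Kasparov, Invent. Math. {\bf 91}, 147 (1988).
\bibitem{GKT} K. Gomi, Y. Kubota and G. C. Thiang, arXiv:2102.00393.
\bibitem{Seg} G. Segal, Publ. Math. IH\'ES {\bf 34}, 105 (1968).
\bibitem{Gro} A. Grothendieck, T\^ohoku Math. J. {\bf 9}, 119 (1957), Chap.~V.
\bibitem{Ati} M. F. Atiyah, Quart. J. Math. {\bf 17}, 367 (1966), Sec.~3.
\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, Topology {\bf 3}, Suppl.~1, 3 (1964).
\bibitem{Kar} M. Karoubi, {\it Sur la $K$-th\'eorie \'equivariante}, in Lecture Notes in Math. {\bf 136} (Springer, 1970).
\bibitem{MFM} T. Morimoto, A. Furusaki and C. Mudry, Phys. Rev. B {\bf 92}, 125104 (2015).
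\bibitem{LS} W. L\"uck and R. Stamm, $K$-Theory {\bf 21}, 249 (2000).
\bibitem{MB} N. Manjunath and M. Barkeshli, Phys. Rev. Research {\bf 3}, 013040 (2021); arXiv:2604.10338.
\end{thebibliography}

\end{document}
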